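\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\nm}[1]{[\![#1]\!]}

\begin{document}

\title[Heat Equations with Colored Noise]{Well-Posedness of Martingale Problems for Stochastic Heat Equations with Colored Noise and H\"older Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
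\keywords{Cylindrical Martingale Problem, Uniqueness in Law, Colored Noise, Limit Theorem, Feller Process}

\begin{abstract}
We prove uniqueness in law for systems of stochastic heat equations on $\R^d$, $d\ge2$, driven by Gaussian noise with spatial covariance $|x-y|^{-\eta}$, $0<\eta<2$. The coefficients are bounded and H\"older continuous of an arbitrary positive order, and the noise coefficient is uniformly elliptic. The best previous result for this noise concerns a single equation and needs an order above $\frac12+\frac\eta4$. We also show that the law depends on the coefficients and on the initial value in an almost Lipschitz way. As applications we obtain a limit theorem for approximating martingale problems and the Feller property.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Stroock and Varadhan \cite{SV}, ellipticity can replace the Lipschitz condition in the theory of stochastic differential equations, provided uniqueness is understood in law. A basic question is whether the same is true for the stochastic heat equation
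\begin{equation}\label{SHE}
\partial_t u=\Delta u+b(u)+\sigma(u)\dot W,\qquad t\ge0,\ x\in\R^d .
\end{equation}
For $d=1$ and space-time white noise, this question was studied by Bass and Perkins \cite{BP}. It was recently answered for all H\"older exponents by Han \cite{Han3}. For $d\ge2$ white noise produces no function-valued solutions, and the standard model is the Gaussian noise with
\[
E\big[\dot W(t,x)\dot W(s,y)\big]=\delta_0(t-s)\,|x-y|^{-\eta},\qquad 0<\eta<2 .
\]
The range of $\eta$ is the one given by Dalang's condition \cite{Dal}. For this model the question has, to our knowledge, remained open.

We answer it here for every $d\ge2$ and every $\eta\in(0,2)$. The martingale problem (MP) for \eqref{SHE} is well-posed whenever $b$ and $\sigma$ are bounded and H\"older continuous of some positive order and $\sigma$ is uniformly elliptic. The solution may be vector-valued. Two consequences are that solutions of approximating MPs converge weakly and that the solution family is Feller.

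For existence and the limit theorem we follow the approach of Criens \cite{Cri}. There, solutions of cylindrical MPs are obtained as limits of solutions of approximating MPs, and convergence is verified after localization to bounded sets. Uniqueness for the limiting problem is an assumption in \cite{Cri}. To prove uniqueness for \eqref{SHE}, we show that on bounded regions the Lipschitz approximations converge in law to \emph{any} given solution.

The main obstacle is that the Cameron--Martin space of the noise is a Sobolev space of order $\frac{d-\eta}2$, whereas $u$ has less than $1-\frac\eta2$ derivatives. Hence one cannot divide a drift by $\sigma(u)$ and remove it with Girsanov's theorem, as one does for white noise. The same feature also helps: the stochastic integral only sees spatial averages of $\sigma(u)$. We prove by induction over scales that these averages depend on the initial value in a Lipschitz way, up to a superpolynomially small error. The constants depend only on the H\"older norm of the coefficients.

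We turn to earlier work. For a single equation with the above noise, Mytnik, Perkins and Sturm \cite{MPS} proved pathwise uniqueness if $\sigma$ is H\"older continuous of order $\beta>\frac12+\frac\eta2$. Rippl and Sturm \cite{RS} improved this to $\beta>\frac12+\frac\eta4$. These results need no ellipticity. They rest on the scalar Yamada--Watanabe argument. We know of no result on uniqueness in law for general elliptic $\sigma$ below this threshold, and of none for systems with general H\"older coefficients. For white noise in dimension one, pathwise uniqueness holds for $\beta\ge\frac34$, see \cite{MP,LXY}, and uniqueness in law can fail for $\beta<\frac34$ if $\sigma$ has a zero \cite{MMP}. In the elliptic white noise case, Han proved uniqueness in law for $\beta>\frac34$ in \cite{Han1}, for $\beta>\frac23$ in \cite{Han2} and for $\beta>0$ in \cite{Han3}.

Several ideas in the proof come from elsewhere. Steering one solution towards another and paying by Girsanov's theorem is the generalized coupling method of \cite{HMS,KS}, which was applied to SPDEs in \cite{Han1}. Control in successive stages is reminiscent of \cite{LR}. Averaging along irregular paths as a source of Lipschitz estimates goes back to \cite{Dav,CG}. We also use a finite range decomposition in the spirit of \cite{BGM} and a hierarchy of scales of the kind used in \cite{SZ}.

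Section \ref{sec:MP} introduces the MP and Section \ref{sec:main} contains the main results. In Section \ref{sec:av} we formulate the averaging estimate behind them. All longer proofs are in Section \ref{sec:proofs}. Standard facts are recalled in Appendix \ref{app}.

\section{The Martingale Problem}\label{sec:MP}

Fix integers $d\ge2$ and $m\ge1$, and a number $\eta\in(0,2)$. The symbol $|\cdot|$ denotes Euclidean norms, also for matrices. Let $G_t(x)\triangleq(4\pi t)^{-d/2}e^{-|x|^2/4t}$ and $S_tf\triangleq G_t*f$. Let $\cH$ be the completion of $C_c^\infty(\R^d;\R^m)$ for the norm
\[
\|F\|_\cH^2\triangleq\iint F(x)\cdot F(y)\,|x-y|^{-\eta}\,dx\,dy .
\]
The noise $W$ is a cylindrical Wiener process on $\cH$. Thus it consists of $m$ independent copies of the noise from the introduction.

Let $\B$ be the Polish space of continuous $f\colon\R^d\to\R^m$ for which the norms $\sup_x|f(x)|e^{-|x|/n}$, $n\in\mathbb N$, are finite. We set $\Omega\triangleq C(\R_+,\B)$ and denote the coordinate process by $X$.

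The coefficients are collected in one Borel map $\Sigma=(b,\sigma)\colon\R^m\to\R^m\times\R^{m\times m}$. We fix $K\ge1$ and $\beta\in(0,1)$ and use two conditions:
\begin{enumerate}
\item[(A1)] $|\Sigma(z)|\le K$ and $\sigma(z)e\cdot e\ge K^{-1}|e|^2$ for all $z,e\in\R^m$.
\item[(A2)] $|\Sigma(z)-\Sigma(z')|\le K|z-z'|^\beta$ for all $z,z'\in\R^m$.
\end{enumerate}
Both conditions are preserved by mollification.

\begin{definition}
Let $\mu$ be a probability measure on $\B$. A probability measure $P$ on $\Omega$ \emph{solves the MP} $(\Sigma,\mu)$ if $P\circ X_0^{-1}=\mu$ and, for all $\phi\in C_c^\infty(\R^d;\R^m)$,
\[
M^\phi_t\triangleq\langle X_t-X_0,\phi\rangle-\int_0^t\big(\langle X_r,\Delta\phi\rangle+\langle b(X_r),\phi\rangle\big)dr
\]
is a $P$-martingale with quadratic variation $V^\phi_t\triangleq\int_0^t\|\sigma(X_r)^\top\phi\|_\cH^2\,dr$. We write $\cM(\Sigma,\mu)$ for the set of solutions, and $\cM(\Sigma,f)$ if $\mu$ is the Dirac measure at $f\in\B$.
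\end{definition}

By It\^o's formula, this is a cylindrical MP with test functions $g(\langle\cdot,\phi\rangle)$, $g\in C_c^2(\R)$, as in \cite{Cri}. For a predictable field $Y=(Y^1,Y^2)$ with values in $\R^m\times\R^{m\times m}$ we set
\[
\cI_{s,t}(Y)(x)\triangleq\int_s^tS_{t-r}Y^1_r(x)\,dr+\int_s^t\!\!\int G_{t-r}(x-y)Y^2_r(y)\,W(dr,dy).
\]
By Fact \ref{F1}, the solutions of the MP are the laws of the weak solutions of
\begin{equation}\label{mild}
u_t=S_tu_0+\cI_{0,t}(\Sigma(u)).
\end{equation}

\section{Well-Posedness and Limit Theorems}\label{sec:main}

\begin{theorem}\label{T1}
If $\Sigma$ satisfies \textup{(A1)} and \textup{(A2)}, then for every initial law $\mu$ the MP $(\Sigma,\mu)$ has exactly one solution.
\end{theorem}

The proof is in Section \ref{pf:T1}. Uniqueness is a special case of the next estimate, which is proved in Section \ref{pf:T2}. Let $B_R$ be the ball of radius $R$ around the origin of $\R^d$.

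\begin{theorem}\label{T2}
Let $\Sigma$ satisfy \textup{(A1)} and \textup{(A2)}, and let $\tilde\Sigma$ satisfy \textup{(A1)}. Let $P\in\cM(\Sigma,f)$ and $\tilde P\in\cM(\tilde\Sigma,\tilde f)$. Fix $T,R>0$ and $\alpha\in(0,1)$. For every $1$-Lipschitz function $F\colon L^2([0,T]\times B_R;\R^m)\to[-1,1]$,
\[
\big|E^P[F(X)]-E^{\tilde P}[F(X)]\big|\le C\big(\|\Sigma-\tilde\Sigma\|_\infty+\|f-\tilde f\|_\infty\big)^\alpha ,
\]
where $C$ depends only on $T,R,\alpha,d,m,\eta,\beta$ and $K$.
\end{theorem}

Existence comes from the following version of \cite[Theorem 1]{Cri}, which is also proved in Section \ref{pf:T1}.

\begin{proposition}\label{P1}
Let $\Sigma^n$ satisfy \textup{(A1)} and converge locally uniformly to a continuous map $\Sigma$. Let $\mu^n\to\mu$ weakly and $P^n\in\cM(\Sigma^n,\mu^n)$. Then $(P^n)_{n\in\mathbb N}$ is tight and all its accumulation points belong to $\cM(\Sigma,\mu)$.
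\end{proposition}

\begin{corollary}\label{C1}
In the situation of Proposition \ref{P1}, suppose that $\Sigma$ satisfies \textup{(A2)}. Then $P^n$ converges weakly to the unique solution of the MP $(\Sigma,\mu)$.
\end{corollary}
\begin{proof}
The sequence is tight, and by Theorem \ref{T1} it has only one accumulation point.
\end{proof}

\begin{corollary}
Assume \textup{(A1)} and \textup{(A2)}, and let $P_f$ be the element of $\cM(\Sigma,f)$. Then $\{P_f,f\in\B\}$ is a strong Markov family and it is Feller, i.e.\ $f\mapsto P_f$ is weakly continuous.
\end{corollary}
\begin{proof}
Continuity is Corollary \ref{C1} with $\Sigma^n=\Sigma$. The strong Markov property follows from well-posedness by the usual conditioning argument, see \cite[Theorem 6.2.2]{SV}.
\end{proof}

\begin{remark}
We make no claim about pathwise uniqueness or about unbounded coefficients. Colored noise in dimension one is not covered either. The assumption $d\ge2$ enters through the inequality $1-\frac\eta2\le\frac{d-\eta}2$ in Lemma \ref{L1}.
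\end{remark}

\section{An Averaging Estimate}\label{sec:av}

In this section $\Sigma$ satisfies (A1) and (A2) and is in addition Lipschitz continuous. We work on an arbitrary filtered probability space with filtration $(\cF_t)_{t\ge0}$ which carries $W$.

\subsection{The Setup}
Fix a radial probability density $\varphi\in C_c^\infty(B_1)$ and set $\varphi_\rho\triangleq\rho^{-d}\varphi(\cdot/\rho)$. By scaling and rotation invariance, there is a $c_0>0$ with $c_0^2\int_0^\infty\rho^{d-\eta-1}(\varphi_\rho*\varphi_\rho)(x)\,d\rho=|x|^{-\eta}$. Hence
\[
(\mathsf JF)(\rho,z)\triangleq c_0\,\rho^{(d-\eta-1)/2}(\varphi_\rho*F)(z)
\]
is an isometry from $\cH$ into $U\triangleq L^2((0,\infty)\times\R^d;\R^m)$. We may assume that
\[
W_t(F)=\xi_t(\mathsf JF)
\]
for a cylindrical $(\cF_t)$-Wiener process $\xi$ on $U$. Indeed, on an extension take an independent such process $\xi'$ and put $\xi_t(H)\triangleq W_t(\mathsf J^*H)+\xi'_t(H-\mathsf J\mathsf J^*H)$. We view $\xi$ as a white noise in $(t,\rho,z)$. Let $\cG(s,\rho_1)$ be the $\sigma$-field generated by $\cF_s$ and by the restriction of $\xi$ to $\{t>s,\rho>\rho_1\}$.

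For a random field $F$ on $\R^d$ we define the function
\[
\nm F(x)\triangleq E\big[|F(x)|^2\big]^{1/2}.
\]
Inequalities between such functions are meant pointwise. Minkowski's inequality gives $\nm{S_aF}\le S_a\nm F$. A \emph{datum at time $s$} is an $\cF_s\otimes\mathcal B(\R^d)$-measurable field $f$ such that $\nm f$ grows at most exponentially. We write $\Phi_{s,t}f$, $t\ge s$, for the solution of \eqref{mild} started from $f$ at time $s$, see Fact \ref{F3}.

We use the exponents
\[
\chi\triangleq1-\frac\eta2,\qquad\theta\triangleq\chi\Big(1-\frac\beta2\Big),\qquad\delta\triangleq\frac\beta2,\qquad\kappa\triangleq\frac{\chi\beta^2}8,
\]
and we fix $p>1$ with $\beta(1+\delta)^p\ge2$. For $\tau\in(0,e^{-1}]$ we set
\[
\tau'\triangleq\tau^{1+\delta},\qquad L(\tau)\triangleq(\log1/\tau)^p,\qquad\omega(\tau)\triangleq e^{-L(\tau)}.
\]
These choices give
\begin{gather}
\tau^{\chi/2}\,\tau'^{-\theta/2}=\tau^\kappa,\qquad\tau'^{(\beta-1)\chi/2}=\tau^{2\kappa-\theta/2},\label{exps}\\
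\omega(\tau')^\beta\le\omega(\tau)^2,\qquad\omega(a)\le\frac a\tau\,\omega(\tau)\quad\text{for }a\le\tau.\label{floor}
\end{gather}
A function $w\colon\R^d\to(0,\infty)$ is \emph{$\tau$-moderate} if $w(x)\le w(y)e^{|x-y|/\sqrt\tau}$ for all $x,y$. There is a constant $c_1=c_1(d)\ge1$ such that every such function satisfies
\begin{equation}\label{heatw}
S_aw\le c_1w,\qquad a\le\tau .
\end{equation}
Let $\cW(\tau)$ be the set of $\tau$-moderate functions $w$ with $w\ge\omega(\tau)$. For $a\le\tau$ we have $\cW(\tau)\subset\cW(a)$.

\subsection{The Estimate}
Consider the following property:
\begin{enumerate}
\item[(K$_\tau$)] For all $s\ge0$, all $w\in\cW(\tau)$ and all data $f,g$ at time $s$ with $\nm{f-g}\le w$,
\[
\nm{S_\tau\big(\Sigma(\Phi_{s,s+\tau}f)-\Sigma(\Phi_{s,s+\tau}g)\big)}\le\tau^{-\theta/2}\,w .
\]
\end{enumerate}

\begin{proposition}\label{P2}
There is a $\tau_*>0$, depending only on $d,m,\eta,\beta$ and $K$, such that \textup{(K$_\tau$)} holds for all $\tau\le\tau_*$.
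\end{proposition}

The point is that $\tau_*$ does not depend on the Lipschitz constant of $\Sigma$. The proof, in Section \ref{pf:P2}, passes from the scale $\tau'$ to the scale $\tau$. We condition on everything except the noise of range below $\sqrt{\tau'}$ in the last $\tau'$ units of time. The conditional mean is estimated by shifting the remaining noise. The fluctuation around it has short range and averages out under $S_\tau$.

\section{Proofs}\label{sec:proofs}

In Sections \ref{pf:aux} and \ref{pf:P2} we keep the setting of Section \ref{sec:av}. Constants $C$ depend only on $d,m,\eta,\beta$ and $K$. ``Small'' means below a threshold which depends only on these parameters. The induction hypothesis is
\begin{enumerate}
\item[(H$_\tau$)] (K$_a$) holds for all $a\le\tau'$.
\end{enumerate}
Note that (H$_\tau$) implies (H$_h$) for all $h\le\tau$.

\subsection{Three Lemmata}\label{pf:aux}
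The first lemma shows that $\cI$ only sees averages.

\begin{lemma}\label{L1}
Let $\vartheta\in\{0,\theta\}$, $0<\ell\le\tau$ and $0<t-s\le\tau$, and let $w$ be $\tau$-moderate. Let $Y$ be a predictable field such that $\sup_r\nm{Y_r}$ grows at most exponentially and
\[
\nm{S_aY_r}\le\big(a\wedge(r-s)\wedge\ell\big)^{-\vartheta/2}w,\qquad a\in(0,\tau],\ r\in(s,t).
\]
Then $\nm{\cI_{s,t}(Y)}\le C(t-s)^{\chi/2}\big((t-s)\wedge\ell\big)^{-\vartheta/2}w$.
\end{lemma}

\begin{proof}
Put $a\triangleq t-r$. Integrating the hypothesis over $r$ bounds the Lebesgue integral in $\cI_{s,t}(Y)$ by $C(t-s)((t-s)\wedge\ell)^{-\vartheta/2}w$, which suffices.

For the stochastic integral, let $y_r$ be a row of $Y^2_r$. Since $|x|^{-\eta}$ is a constant multiple of $\int_0^\infty q^{(d-\eta)/2-1}G_{2q}(x)\,dq$, we have
\[
\|F\|_\cH^2=c\int_0^\infty q^{(d-\eta)/2-1}\|S_qF\|_{L^2}^2\,dq
\]
with $c=c(d,\eta)$. For $F=G_a(x-\cdot)\,y_r$, the product formula for Gaussian kernels gives
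\[
S_qF(z)=G_{a+q}(z-x)\,\big(S_{aq/(a+q)}y_r\big)(\bar z),\qquad\bar z\triangleq x+\frac a{a+q}(z-x).
\]
Here $\frac12(a\wedge q)\le\frac{aq}{a+q}\le\tau$. Moreover $w(\bar z)\le w(x)e^{|z-x|/\sqrt{a+q}}$, because $a\le\tau$. Therefore
\begin{align*}
E\|F\|_\cH^2&\le Cw(x)^2\int_0^\infty q^{(d-\eta)/2-1}(a+q)^{-d/2}\big(a\wedge q\wedge(r-s)\wedge\ell\big)^{-\vartheta}dq\\
&\le Cw(x)^2a^{-\eta/2}\big(a^{-\vartheta}+(r-s)^{-\vartheta}+\ell^{-\vartheta}\big).
\end{align*}
The integral converges at zero because $\vartheta<\chi\le\frac{d-\eta}2$. Since $\frac\eta2+\vartheta<1$, we can integrate over $r\in(s,t)$, and It\^o's isometry gives the claim.
\end{proof}

Let $u$ be a predictable field on $[s_0,s_0+\tau]$ such that $u_{s_0}$ is a datum. We call $u$ a \emph{$w$-approximate solution} if
\begin{equation}\label{approx}
u_t=S_{t-s_0}u_{s_0}+\cI_{s_0,t}(\Sigma(u)+Z)+\int_{s_0}^tS_{t-r}B_r\,dr
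\end{equation}
for predictable fields $Z$ and $B$ with $\nm{Z_r}\le\tau^{-\chi/2}w$ and $\nm{B_r}\le\tau^{-1}w$. By the stochastic Fubini theorem, \eqref{approx} then also holds from every later starting time. We do not assume that $u$ is a function of the noise.

\begin{lemma}\label{L2}
Let $\tau$ be small, assume \textup{(H$_\tau$)} and let $w\in\cW(\tau)$. Let $u$ be a $w$-approximate solution on $[s_0,s_0+\tau]$. Let $v_t=\Phi_{s_0,t}g$ with $\nm{u_{s_0}-g}\le w$. Then, for all $t\in[s_0,s_0+\tau]$,
\[
\nm{u_t-v_t}\le Cw,\qquad\nm{\cI_{s_0,t}(\Sigma(u)-\Sigma(v))}\le C\tau^\kappa w .
\]
\end{lemma}

\begin{proof}
More generally, take $s_0\le s<t\le s_0+\tau$, $\lambda\in[0,1]$ and a datum $g$ at time $s$ with $\nm{u_s-g}\le\lambda w$. Put $v\triangleq\Phi_{s,\cdot}g$ and $\Lambda\triangleq\lambda+((t-s)/\tau)^{\chi/2}$. By \eqref{heatw} and Lemma \ref{L1} with $\vartheta=0$,
\begin{equation}\label{basic}
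\nm{u_t-v_t}\le C\Lambda w+\nm{\cI_{s,t}(\Sigma(u)-\Sigma(v))}.
\end{equation}
Let $\Gamma\ge1$ be the smallest constant such that $\nm{u_t-v_t}\le\Gamma\Lambda w$ for all such $s,t,\lambda$ and $g$. It is finite, because the last term in \eqref{basic} is at most $C(t-s)^{\chi/2}$ and $w\ge\omega(\tau)$.

Fix $r\in(s,t)$ and $a\in(0,\tau]$. Define
\[
a_j\triangleq2^{-j}\big(a\wedge(r-s)\wedge\tau'\big),\qquad r_j\triangleq r-a_j,\qquad u^j\triangleq\Phi_{r_j,\cdot}\,u_{r_j},\qquad j\ge0 .
\]
By the definition of $\Gamma$, we have $\nm{u_r-u^j_r}\to0$ as $j\to\infty$. Hence
\[
\Sigma(u_r)-\Sigma(v_r)=\big(\Sigma(u^0_r)-\Sigma(v_r)\big)+\sum_{j\ge1}\big(\Sigma(u^j_r)-\Sigma(u^{j-1}_r)\big).
\]
The $j$-th term compares two exact solutions on $[r_j,r]$, an interval of length $a_j\le\tau'$. Their initial values satisfy
\[
\nm{u^0_{r_0}-v_{r_0}}\le\Gamma\Lambda w,\qquad\nm{u^j_{r_j}-u^{j-1}_{r_j}}\le\Gamma(a_j/\tau)^{\chi/2}w\le2^{-j\chi/2}\,\Gamma\Lambda w\quad(j\ge1).
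\]
By \eqref{floor}, the function $2^{-j\chi/2}\Gamma\Lambda w$ belongs to $\cW(a_j)$ for every $j\ge0$. We apply (K$_{a_j}$) to the $j$-th term and then use $S_a=S_{a-a_j}S_{a_j}$ and \eqref{heatw}. Since $\theta<\chi$, this gives
\[
\nm{S_a(\Sigma(u_r)-\Sigma(v_r))}\le c_1\Gamma\Lambda w\sum_{j\ge0}2^{-j\chi/2}a_j^{-\theta/2}\le C\Gamma\Lambda\,a_0^{-\theta/2}w .
\]
Lemma \ref{L1} with $\vartheta=\theta$ and $\ell=\tau'$, together with \eqref{exps}, yields
\[
\nm{\cI_{s,t}(\Sigma(u)-\Sigma(v))}\le C\tau^\kappa\,\Gamma\Lambda w .
\]
In view of \eqref{basic}, $\Gamma\le C+C\tau^\kappa\Gamma$. Thus $\Gamma\le C$ for small $\tau$, and both claims follow.
\end{proof}

The third lemma steers a solution towards a given process by shifting only noise of short range.

\begin{lemma}\label{L3}
There is a constant $c_2=c_2(d)\ge1$ with the following property. Let $h$ be small and assume \textup{(H$_h$)}. Let $n\in\mathbb N$, $s\ge0$, $y\in\R^d$, $\varepsilon\ge\omega(h)$ and $\gamma>0$, and set
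\[
\Theta\triangleq e^{|\cdot-y|/\sqrt h},\qquad w_j\triangleq\big(2^{-j}\varepsilon\vee\omega(h)\big)+c_2^{\,j}\gamma\Theta .
\]
Let $u$ satisfy \eqref{approx} on $[s,s+nh]$ with $B=0$ and $\nm{Z_r}\le\omega(h)$. Let $v=\Phi_{s,\cdot}g$ with $\nm{u_s-g}\le w_0$. Then there is a field $\hat v$ such that:
\begin{enumerate}
\item[(i)] $\nm{u_t-\hat v_t}\le Cw_j$ for $t\in[s+jh,s+(j+1)h]$ and $0\le j<n$. Moreover, $\nm{u_{s+nh}-\hat v_{s+nh}}\le w_n$.
\item[(ii)] Let $\cG=\cG(s,\rho_1)$ with $\rho_1\ge\sqrt h$. Let $F$ be a Borel function of the path on $(s,s+nh]\times\R^d$ with $|F|\le1$, which may also depend on a $\cG$-measurable parameter. Then
\[
E\Big[\big|E[F(\hat v)-F(v)\,|\,\cG]\big|^2\Big]\le Cn\,h^{-\chi}\varepsilon^2\big(\log^+(\varepsilon/\gamma)\big)^d .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: The control on one interval.} We write the first interval as $[0,h]$ and put $w\triangleq w_0=\varepsilon+\gamma\Theta\in\cW(h)$. Set
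\[
D\triangleq u_0-g,\qquad O\triangleq\{\gamma\Theta\le\varepsilon\},\qquad\psi_t\triangleq h^{-1}\1_O\,S_tD .
\]
Let $\rho_0\triangleq\nu\sqrt h$, where $\nu\in(0,1)$ is chosen below. We define $\hat v$ as the solution of \eqref{approx} with $\hat v_0=g$, $Z=0$ and $B_t=\sigma(\hat v_t)k_t$, where
\[
k_t\triangleq\frac2{\rho_0}\int_{\rho_0/2}^{\rho_0}\varphi_\rho*\Big[\big(\varphi_\rho*\sigma(\hat v_t)\big)^{-1}\psi_t\Big]d\rho .
\]
By (A1), the averaged matrices are invertible and their inverses have operator norm at most $K$. Given $\cF_0$, the function $\psi$ is deterministic with $\int_0^h\|\psi_t\|_{L^2}^2dt<\infty$. As a function of $\hat v_t$, the drift $B_t$ is then bounded and Lipschitz for the norm $\sup_x\nm\cdot(x)$, with constants proportional to $\|\psi_t\|_{L^2}$. So Picard iteration gives a unique solution.

We have $\nm{\psi_t}+\nm{B_t}\le Cw/h$, with $C$ independent of $\nu$. Hence $u$ and $\hat v$ are $Cw$-approximate solutions on $[0,h]$. Comparing both with $v$ by Lemma \ref{L2}, we get $\nm{u_t-\hat v_t}\le Cw$ on $[0,h]$ and
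\[
\nm{\cI_{0,h}(\Sigma(u)-\Sigma(\hat v)+Z)}\le Ch^\kappa w .
\]
Here $Z$ is the perturbation of $u$, and it is handled by Lemma \ref{L1} with $\vartheta=0$. The remaining part of $u_h-\hat v_h$ is
\begin{equation}\label{rest}
S_hD-\int_0^hS_{h-t}B_t\,dt=\frac1h\int_0^hS_{h-t}\big(\1_{O^c}S_tD\big)dt-\int_0^hS_{h-t}(B_t-\psi_t)\,dt .
\end{equation}
On $O^c$ we have $w\le2\gamma\Theta$. So the first term on the right is bounded in $\nm\cdot$ by $2c_1^2\gamma\Theta$.

For the second term, $S_a(B_t-\psi_t)(x)$ is the average over $\rho\in[\rho_0/2,\rho_0]$ of
\[
\iint\big(G_a(x-z')-G_a(x-z)\big)\varphi_\rho(z'-z)\,\sigma(\hat v_t(z'))\big(\varphi_\rho*\sigma(\hat v_t)\big)(z)^{-1}\psi_t(z)\,dz'dz .
\]
If $|z'-z|\le\rho_0\le\sqrt a$, the difference of the heat kernels is at most $C\rho_0a^{-1/2}G_{2a}(x-z)$. It follows that
\[
\nm{S_a(B_t-\psi_t)}\le C\nu\,(h/a)^{1/2}\,w/h,\qquad a\le h .
\]
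For $a<\rho_0^2$ this inequality holds simply because $\nm{\psi_t}+\nm{B_t}\le Cw/h$. Thus the second term in \eqref{rest} is bounded by $C\nu w$. We fix $\nu$ with $C\nu\le\frac14$. For small $h$ we obtain
\[
\nm{u_h-\hat v_h}\le\tfrac12w+2c_1^2\gamma\Theta\le w_1,\qquad c_2\triangleq1+2c_1^2 .
\]
We repeat the construction on the following intervals, with $(\varepsilon,\gamma)$ replaced by $(2^{-j}\varepsilon\vee\omega(h),\,c_2^{\,j}\gamma)$. This proves (i).

\emph{Step 2: The cost.} On each interval define
\[
\zeta_t(\rho,z)\triangleq\frac2{c_0\rho_0}\,\rho^{-(d-\eta-1)/2}\,\1_{[\rho_0/2,\rho_0]}(\rho)\big(\varphi_\rho*\sigma(\hat v_t)\big)(z)^{-1}\psi_t(z).
\]
Then $\langle\zeta_t,\mathsf JH\rangle_U=\int k_t\cdot H\,dx$. So $\hat v$ solves the unperturbed equation driven by $\hat\xi\triangleq\xi+\int_s^\cdot\zeta_t\,dt$. Moreover,
\begin{equation}\label{zeta}
\|\zeta_t\|_U^2\le Ch^{(\eta-d)/2}\|\psi_t\|_{L^2}^2 .
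\end{equation}
On $O$ we have $\nm{\psi_t}\le2c_1\varepsilon/h$, and the volume of $O$ is $Ch^{d/2}(\log^+(\varepsilon/\gamma))^d$. On the later intervals $\varepsilon$ is not larger and $\gamma$ is not smaller. Hence
\begin{equation}\label{cost}
E\int_s^{s+nh}\|\zeta_t\|_U^2\,dt\le Cn\,h^{-\chi}\varepsilon^2\big(\log^+(\varepsilon/\gamma)\big)^d .
\end{equation}

\emph{Step 3: The change of measure.} Let
\[
\mathcal E\triangleq\exp\Big(-\int_s^{s+nh}\langle\zeta_t,d\xi_t\rangle_U-\frac12\int_s^{s+nh}\|\zeta_t\|_U^2\,dt\Big).
\]
The shift $\zeta$ is supported in $\{\rho\le\rho_1\}$. The restriction of $\xi$ to this set is still a cylindrical Wiener process for the filtration $(\cF_t\vee\cG)_{t\ge s}$. By \eqref{zeta}, on each interval $\int\|\zeta_t\|_U^2dt$ is bounded by a finite random variable which is known at the beginning of the interval. Conditioning interval by interval gives $E[\mathcal E\,|\,\cG]=1$.

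By Girsanov's theorem, $\hat\xi$ is a cylindrical $(\cF_t)$-Wiener process under the measure with density $\mathcal E$. This measure agrees with the original one on $\cF_s$, and $\hat\xi=\xi$ on $\{\rho>\rho_1\}$. By Fact \ref{F3}, $\hat v$ is the same function of $(g,\hat\xi)$ as $v$ is of $(g,\xi)$. Therefore $E[F(v)\,|\,\cG]=E[\mathcal EF(\hat v)\,|\,\cG]$. Pinsker's inequality, applied conditionally on $\cG$, yields
\[
\big|E[F(\hat v)-F(v)\,|\,\cG]\big|^2\le E\big[|\mathcal E-1|\,\big|\,\cG\big]^2\le2E[-\log\mathcal E\,|\,\cG]=E\Big[\int_s^{s+nh}\|\zeta_t\|_U^2dt\,\Big|\,\cG\Big].
\]
Now (ii) follows from \eqref{cost}.
\end{proof}

\subsection{Proof of Proposition \ref{P2}}\label{pf:P2}
We first start the induction. Let $\mathrm{Lip}$ be the Lipschitz constant of $\Sigma$. For $s,f,g$ and $w$ as in (K$_a$), the number
\[
\Gamma_0\triangleq\sup_{s\le t\le s+a}\ \sup_x\frac{\nm{\Phi_{s,t}f-\Phi_{s,t}g}(x)}{w(x)}
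\]
is finite. Lemma \ref{L1} with $\vartheta=0$ gives $\Gamma_0\le c_1+C\,\mathrm{Lip}\,a^{\chi/2}\,\Gamma_0$. Hence, for $a$ below a threshold which depends on $\mathrm{Lip}$, the left side in (K$_a$) is at most $2c_1^2\,\mathrm{Lip}\,w\le a^{-\theta/2}w$.

We now show that (H$_\tau$) implies (K$_\tau$) for all small $\tau$, say for $\tau\le\tau_*$. This proves the proposition. Indeed, if (K$_a$) holds for all $a\le a_1$, then it holds for all $a\le a_1^{1/(1+\delta)}\wedge\tau_*$, and finitely many iterations reach $\tau_*$.

Assume (H$_\tau$). To simplify notation we take $s=0$. Let $w\in\cW(\tau)$ and $\nm{f-g}\le w$, and put $u\triangleq\Phi_{0,\cdot}f$ and $v\triangleq\Phi_{0,\cdot}g$. Define
\begin{gather*}
t_0\triangleq\tau-\tau',\qquad\cG\triangleq\cG(t_0,\sqrt{\tau'}),\qquad L'\triangleq L(\tau'),\qquad\omega'\triangleq\omega(\tau'),\\
Y\triangleq\Sigma(u_\tau)-\Sigma(v_\tau),\qquad\bar Y\triangleq S_{\tau'}Y,\qquad\bar Y^\circ\triangleq\bar Y-E[\bar Y\,|\,\cG].
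\end{gather*}
Then
\begin{equation}\label{split}
S_\tau Y=S_\tau E[Y\,|\,\cG]+S_{t_0}\bar Y^\circ .
\end{equation}
Lemma \ref{L2} and (K$_{\tau'}$) give
\begin{equation}\label{start}
\nm{u_{t_0}-v_{t_0}}\le Cw,\qquad\nm{\bar Y^\circ}\le\nm{\bar Y}\le C\tau'^{-\theta/2}w .
\end{equation}

\medskip\noindent\emph{Step 1: The conditional mean.} We claim that
\begin{equation}\label{mean}
\nm{E[Y\,|\,\cG]}\le CL'^{\,d/2+2}\,\tau'^{(\beta-1)\chi/2}\,w .
\end{equation}
Fix $y\in\R^d$. Since $|Y|\le2K$, we may assume that $w(y)\le1$. We apply Lemma \ref{L3} on $[t_0,\tau]$ with
\[
n\triangleq\lceil2L'\rceil,\qquad h\triangleq\tau'/n,\qquad\varepsilon\triangleq C_1w(y),\qquad\gamma\triangleq\omega'c_2^{-n}.
\]
Let us check the assumption on the initial values. By \eqref{start},
\[
\nm{u_{t_0}-v_{t_0}}(z)\le Cw(y)e^{|z-y|/\sqrt\tau}.
\]
For $|z-y|\le\sqrt\tau$ this is at most $\varepsilon$ if the constant $C_1\ge1$ is large enough. For $|z-y|>\sqrt\tau$ it is at most $\gamma\Theta(z)$ if $\tau$ is small, because $\sqrt{\tau/h}\ge\tau^{-\delta/2}$ while $\log(1/\gamma)\le CL'$.

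The lemma gives a field $\hat v$ with
\begin{equation}\label{close}
\nm{u_\tau-\hat v_\tau}(y)\le C\omega',
\end{equation}
and the bound in its part (ii) is at most $CL'^{\,d+2}\tau'^{-\chi}w(y)^2$.

Next we truncate $\Sigma$. Let $z_0\triangleq S_{\tau'}v_{t_0}(y)$, which is $\cG$-measurable, and let $A\triangleq\tau'^{\chi/2}L'$. Let $\pi$ be the nearest point projection onto the closed ball in $\R^m$ with center $z_0$ and radius $2A$. Set
\[
F(z)\triangleq\Sigma(\pi z)-\Sigma(z_0).
\]
Then $|F|\le K(2A)^\beta$, and $F$ is $\beta$-H\"older with constant $K$. We have
\[
v_\tau(y)=z_0+N^v,\qquad u_\tau(y)=z_0+D+N^u,\qquad D\triangleq S_{\tau'}(u_{t_0}-v_{t_0})(y),
\]
where $N^u\triangleq\cI_{t_0,\tau}(\Sigma(u))(y)$ and $N^v$ is defined in the same way. By \eqref{start}, $\|D\|_{L^2}\le Cw(y)$.

Each of $N^u$ and $N^v$ is the sum of a term bounded by $K\tau'$ and the terminal value of a continuous martingale with quadratic variation at most $C\tau'^\chi$. By the exponential martingale inequality, the event $\{|N^u|\vee|N^v|>A\}$ has probability at most $Ce^{-L'^2/C}$, which is below $\omega'^2$ for small $\tau$. Outside this event, $\pi v_\tau(y)=v_\tau(y)$ and $|u_\tau(y)-\pi u_\tau(y)|\le|D|\1_{\{|D|>A\}}$. Since $|D|^\beta\1_{\{|D|>A\}}\le A^{\beta-1}|D|$, we obtain
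\[
\big\|Y(y)-F(u_\tau(y))+F(v_\tau(y))\big\|_{L^2}\le CA^{\beta-1}w(y)+C\omega' .
\]
By \eqref{close} and Jensen's inequality,
\[
\big\|F(u_\tau(y))-F(\hat v_\tau(y))\big\|_{L^2}\le C\omega'^\beta .
\]
By Lemma \ref{L3} (ii), applied to each component,
\[
\big\|E[F(\hat v_\tau(y))-F(v_\tau(y))\,|\,\cG]\big\|_{L^2}\le CA^\beta L'^{\,d/2+1}\tau'^{-\chi/2}w(y).
\]
Finally, $\omega'^\beta\le\omega(\tau)\le w(y)$ by \eqref{floor}. Adding the three estimates proves \eqref{mean}.

\medskip\noindent\emph{Step 2: The fluctuation.} Let $\ell\triangleq\sqrt{\tau'}L'$ and fix $y\in\R^d$. Let $\tilde u$ be the solution on $[t_0,\tau]$ which starts from $u_{t_0}$ and has the noise coefficient $\1_{\{|x-y|\le\ell\}}\sigma(\tilde u)$. Define $\tilde v$ in the same way from $v_{t_0}$. Both are $w'$-approximate solutions on $[t_0,\tau]$ for
\[
w'\triangleq\omega'+Ke^{(|\cdot-y|-\ell)/\sqrt{\tau'}}\in\cW(\tau').
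\]
Lemma \ref{L2}, applied at the scale $\tau'$, gives $\nm{u_\tau-\tilde u_\tau}+\nm{v_\tau-\tilde v_\tau}\le Cw'$. Set
\[
\tilde Y_y\triangleq S_{\tau'}\big(\Sigma(\tilde u_\tau)-\Sigma(\tilde v_\tau)\big)(y).
\]
The function $w'^\beta$ is $\tau'$-moderate and $w'(y)=(1+K)\omega'$. So (A2), \eqref{heatw} and \eqref{floor} yield
\begin{equation}\label{local}
\|\bar Y(y)-\tilde Y_y\|_{L^2}\le C\omega'^\beta\le C\omega(\tau)^2 .
\end{equation}

Recall that $\varphi_\rho$ is supported in $B_\rho$ and that $\sqrt{\tau'}\le\ell$. The Picard iterates show that $\tilde Y_y$ is measurable with respect to $\cG$ and the restriction of $\xi$ to
\[
\{t>t_0,\ \rho\le\sqrt{\tau'},\ |z-y|\le2\ell\}.
\]
If $|y-y'|>4\ell$, the corresponding sets are disjoint. Then $\tilde Y_y$ and $\tilde Y_{y'}$ are conditionally independent given $\cG$. All variables involved are bounded, so \eqref{local} implies
\[
\big|E[\bar Y^\circ(y)\cdot\bar Y^\circ(y')]\big|\le C\omega(\tau)^2,\qquad|y-y'|>4\ell .
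\]
For pairs with $|y-y'|\le4\ell$ we use the inequality $2|a_1\cdot a_2|\le|a_1|^2+|a_2|^2$ and \eqref{start}. Since $\tau/2\le t_0\le\tau$, we get
\begin{equation}\label{fluct}
\begin{split}
\nm{S_{t_0}\bar Y^\circ}(x)^2&\le C\omega(\tau)^2+C\ell^d\int G_{t_0}(x-y)^2\,\nm{\bar Y^\circ}(y)^2\,dy\\
&\le C\big(1+\ell^d\tau^{-d/2}\tau'^{-\theta}\big)w(x)^2=C\big(1+L'^{\,d}\tau^{\delta(d/2-\theta)}\tau^{-\theta}\big)w(x)^2 .
\end{split}
\end{equation}

\medskip\noindent\emph{Step 3: Conclusion.} Combining \eqref{split}, \eqref{mean}, \eqref{fluct} and \eqref{exps}, we arrive at
\[
\nm{S_\tau Y}\le C\Big(L'^{\,d/2+2}\tau^{2\kappa}+\tau^{\theta/2}+L'^{\,d/2}\tau^{\delta(d-2\theta)/4}\Big)\tau^{-\theta/2}w .
\]
The quantity $L'$ is a constant times a power of $\log(1/\tau)$, and $2\theta<2\le d$. So the bracket tends to zero as $\tau\to0$. Hence (K$_\tau$) holds for small $\tau$. \qed

\subsection{Proof of Theorem \ref{T2}}\label{pf:T2}
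Here constants may also depend on $T,R$ and $\alpha$. Fix
\[
\varepsilon>\|\Sigma-\tilde\Sigma\|_\infty+\|f-\tilde f\|_\infty .
\]
It suffices to prove the bound $C\varepsilon^\alpha$, and we may assume that $\varepsilon$ is small. Choose a mollification $\Sigma^\circ$ of $\Sigma$ which is within uniform distance $\varepsilon$ of both $\Sigma$ and $\tilde\Sigma$. It is Lipschitz and satisfies (A1) and (A2). Let $P^\circ$ be the law of the solution of \eqref{mild} with coefficient $\Sigma^\circ$ and initial value $f$. We compare $\tilde P$ with $P^\circ$. The same argument compares $P$ with $P^\circ$.

By Fact \ref{F1}, $\tilde P$ is the law of a weak solution $u$. We use Section \ref{sec:av} on its probability space, with the coefficient $\Sigma^\circ$. Then $u$ satisfies \eqref{approx} with $B=0$ and $Z=(\tilde\Sigma-\Sigma^\circ)(u)$, so that $|Z|\le\varepsilon$.

Define $h$ by $\omega(h)=\varepsilon$. It is small, and (H$_h$) holds by Proposition \ref{P2}. We apply Lemma \ref{L3} with
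\[
s=0,\qquad y=0,\qquad g=f,\qquad n\triangleq\lceil T/h\rceil,\qquad\gamma\triangleq\varepsilon\,c_2^{-n}e^{-R/\sqrt h}.
\]
On $B_R$ we have $w_j\le2\varepsilon$ for all $j\le n$. So part (i) gives
\[
E|F(u)-F(\hat v)|\le C\varepsilon .
\]
Since $n+\log(\varepsilon/\gamma)\le C/h$, part (ii) gives
\[
|E[F(\hat v)]-E[F(v)]|\le C\varepsilon\,h^{-(d+2)/2}.
\]
The law of $v$ is $P^\circ$. Finally, $1/h=\exp((\log1/\varepsilon)^{1/p})$ with $p>1$. Hence $h^{-(d+2)/2}\le C\varepsilon^{\alpha-1}$, and the proof is complete. \qed

\subsection{Proofs of Proposition \ref{P1} and Theorem \ref{T1}}\label{pf:T1}
We begin with Proposition \ref{P1}. The map $f\mapsto(S_tf)_{t\ge0}$ is continuous from $\B$ to $\Omega$, and $(\mu^n)$ is tight. By Facts \ref{F1} and \ref{F2}, the laws of $(X_t-S_tX_0)_{t\ge0}$ under $P^n$ are tight as well. Hence $(P^n)$ is tight.

Let $P$ be the limit of a subsequence. Clearly, $P\circ X_0^{-1}=\mu$. Define $M^{\phi,n}$ and $V^{\phi,n}$ with $\Sigma^n$ in place of $\Sigma$. The functionals $M^\phi_t$ and $V^\phi_t$ are continuous on $\Omega$. The differences $M^{\phi,n}_t-M^\phi_t$ and $V^{\phi,n}_t-V^\phi_t$ are uniformly bounded, and they tend to zero uniformly on compact subsets of $\Omega$. Since $V^{\phi,n}_t$ is bounded uniformly in $n$, so are the fourth moments of $M^{\phi,n}_t$ under $P^n$.

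Let $s<t$ and let $k$ be a bounded continuous function of the path up to time $s$. By tightness and uniform integrability, we can pass to the limit in
\[
E^{P^n}\big[k\,(M^{\phi,n}_t-M^{\phi,n}_s)\big]=0
\]
and in the corresponding identity for $(M^{\phi,n})^2-V^{\phi,n}$. Thus $P\in\cM(\Sigma,\mu)$. \qed

\medskip
We now prove Theorem \ref{T1}. Mollify $\Sigma$. The resulting MPs have solutions by Facts \ref{F3} and \ref{F1}. Proposition \ref{P1} then shows that $\cM(\Sigma,\mu)$ is not empty.

If $P,\tilde P\in\cM(\Sigma,f)$, Theorem \ref{T2} shows that the restriction of $X$ to $[0,T]\times B_R$ has the same law under $P$ and $\tilde P$. Since $T$ and $R$ are arbitrary, $P=\tilde P$. For a general initial law $\mu$, the regular conditional probabilities of a solution given $X_0=f$ belong to $\cM(\Sigma,f)$ for $\mu$-almost all $f$. So the solution is unique. \qed

\appendix
\section{Some Facts on Stochastic Heat Equations}\label{app}

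\begin{fact}\label{F1}
Assume \textup{(A1)}. A probability measure on $\Omega$ solves the MP $(\Sigma,\mu)$ if and only if it is the law of a solution of \eqref{mild} with paths in $\Omega$ and initial law $\mu$, on some filtered probability space.
\end{fact}
The martingales $M^\phi$ extend to a worthy martingale measure, see \cite{Wal,Dal}. By L\'evy's characterization, the integral of $\sigma(X)^{-1}$ against this measure is a cylindrical Wiener process on $\cH$. The passage between the weak and the mild form is as in \cite[Theorem 2.1]{Shi}.

\begin{fact}\label{F2}
Let $Y$ be predictable with $|Y|\le K$, and let $N(t,x)\triangleq\cI_{0,t}(Y)(x)$. For $q\ge2$ and $T>0$ there is a constant $C=C(q,T,d,m,\eta,K)$ such that
\[
\|N(t,x)-N(t',x')\|_{L^q}\le C\big(|t-t'|^{1/2}+|x-x'|\big)^{\chi/2},\qquad t,t'\le T,\ x,x'\in\R^d .
\]
In particular, $N$ has a version with paths in $\Omega$, and the laws of all such $N$ form a tight family.
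\end{fact}
The estimate follows from Burkholder's inequality and heat kernel bounds, see \cite{SS,MPS}. For tightness, apply Kolmogorov's criterion on unit cubes and sum with polynomial weights.

\begin{fact}\label{F3}
Let $\Sigma$ be bounded and Lipschitz. For every datum at time $s$, and for every $\cF_s$-measurable initial value in $\B$, equation \eqref{mild} started at time $s$ has a unique predictable solution. It is a measurable function of the initial value and of the increments of the noise after time $s$. The same holds if $\sigma$ is multiplied by the indicator function of a spatial set.
\end{fact}
This is the usual Picard iteration for $u_t-S_{t-s}u_s$, see \cite{Dal}.

\end{document}
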